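# Fundamental Limits of Feedforward Decentralized MIMO with Correlated Clusters and Imperfect CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** In feedforward decentralized baseband processing (DBP), each antenna cluster works with its own samples and channel state information (CSI) and reports once to a central unit. For correlated clusters, the existing analysis fixes linear minimum mean-square error (LMMSE) receivers and optimizes their fusion. This paper determines what the architecture itself can achieve, for arbitrary per-user spatial correlation and imperfect CSI, as the number of users $M$ grows with the number of antennas. We first show that the best signal-to-interference-and-noise ratio (SINR) of user $j$ over all local linear receivers has a deterministic equivalent $\gamma_j$, given by a matrix continued fraction. We then prove that $\sum_j\log(1+\gamma_j)+o(M)$ is the largest Gaussian-input sum rate of any feedforward scheme, linear or not, that uses $o(M^2)$ bits per coherence block of $o(M)$ symbols. Local LMMSE meets this limit under weak inter-cluster correlation. In general it can lose an unbounded factor in SINR, even with two clusters. For $K$ equally correlated clusters, the optimal SINR has two phase transitions. Between them it grows as a fractional power of $K$, while the SINR of LMMSE stays bounded.

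## I. Introduction

A massive multiple-input multiple-output (MIMO) base station that processes all antennas in one place must move large amounts of data and invert large matrices. DBP avoids this by dividing the antennas into clusters. In the feedforward architecture of Jeon *et al.* [2], each cluster sends local estimates to a central unit (CU), which fuses them. Cell-free networks use the same structure [3].

Zhuang *et al.* [1] studied this architecture with general spatial correlation and imperfect CSI. They gave each cluster an LMMSE receiver, found the best fusion coefficients, and derived deterministic equivalents for the SINR. They also noted that locally optimal parameters need not be optimal after fusion. This leaves a basic question open: what should a cluster compute, and how much can a feedforward system achieve?

Choosing local linear receivers is a quadratic team problem [4]. Miretti *et al.* [5] reduced it to an infinite-dimensional linear system and solved it for independent clusters. In that case local LMMSE with fusion is optimal for Rayleigh fading; see also [6], [7]. For correlated CSI errors, Li *et al.* [8] optimized within the regularized zero-forcing family. Results on one-shot distributed regression [9], [10] assume independent designs and prescribed classes of estimators. Arjevani and Shamir [11] proved a worst-case lower bound, up to constants, for one-round protocols with subquadratically many bits. To our knowledge, the optimum for correlated clusters has not been determined, for either linear or general schemes.

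Correlation causes two difficulties. The optimal receiver is no longer a resolvent, and the clusters' observations are no longer independent given the transmitted symbols. Our contributions are as follows.

1. We find the optimal SINR over all local linear receivers for the channel model of [1], together with a receiver that attains it (Theorem 1).
2. We prove a matching converse for nonlinear schemes. It allows block processing, joint decoding, and any prior exchange of $o(M^2)$ bits of global CSI (Theorem 2).
3. We give a condition under which local LMMSE is optimal. We also reduce the general formula to small matrix recursions for two clusters and for separable correlation (Corollaries 1–3).
4. We determine the array gain of equally correlated clusters and show that the loss of local LMMSE is unbounded (Theorem 3 and Proposition 2).

The analysis adapts the Fock-space description of large Gaussian matrices [13], [14] to include conditioning on local CSI. The receiver is a polynomial expansion receiver in the sense of [15]. The converse combines Bussgang's decomposition [16], Talagrand's inequality [17], and the I-MMSE relation [18].

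Section II gives the model, and Section III defines the receiver and the recursion. Section IV states the results, Section V evaluates them, and Section VI concludes.

*Notations:* We write $[M]=\{1,\dots,M\}$, and $\mathbf e_j$ is a standard basis vector. The spectral or Euclidean norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $(\cdot)^\dagger$ is the pseudoinverse. Logarithms are natural. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

## II. System Model

### A. Signal Model

A base station with $N$ antennas serves $M$ users and receives
$$\mathbf y=\mathbf H\mathbf x+\mathbf n,\qquad \mathbf x\sim\mathcal{CN}(0,\mathbf I_M),\quad \mathbf n\sim\mathcal{CN}(0,\sigma^2\mathbf I_N),$$
where $\mathbf H=[\mathbf h_1,\dots,\mathbf h_M]$. The antennas form $K$ clusters. The row blocks of cluster $k$ are $\mathbf y_k,\mathbf H_k,\mathbf n_k$, and $\mathbf P_k$ is the diagonal projection onto its antennas.

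### B. Channel Model

The channels $\mathbf h_j\sim\mathcal{CN}(0,\mathbf R_j/M)$ are independent, and $\mathbf R_j$ need not be block diagonal. With orthogonal pilots, cluster $k$ observes $\mathbf H_k$ in white Gaussian noise of variance $\tilde\sigma_k^2/M\ge0$. This is the model of [1] with all powers divided by $M$.

Collect the channel and training noise of user $j$ in $\mathbf z_j\sim\mathcal{CN}(0,\mathbf I_d)$, and let $\mathbf z=(\mathbf z_j)_{j\in[M]}$. The channels and the CSI of cluster $k$ are then
$$\mathbf h_j=\mathbf A_j\mathbf z_j,\qquad \mathcal F_k=\sigma(\mathbf E_{jk}\mathbf z_j:\ j\in[M]).\tag{1}$$
Here $d=2N$, $\mathbf A_j=M^{-1/2}[\mathbf R_j^{1/2},\mathbf 0]$, and $\mathbf E_{jk}$ is the orthogonal projection onto the range of $[\mathbf R_j^{1/2},\tilde\sigma_k\mathbf I]^H\mathbf P_k$. Theorems 1 and 2 hold for any $d$, any $\mathbf A_j$ with $\mathbf A_j\mathbf A_j^H=\mathbf R_j/M$, and any orthogonal projections $\mathbf E_{jk}$.

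### C. SINR and Achievable Rates

A *local receiver* for user $j$ is a square-integrable vector $\mathbf v$ such that each $\mathbf P_k\mathbf v$ is $\mathcal F_k$-measurable. The CU adds the local estimates to obtain $\mathbf v^H\mathbf y$, whose mean-square error (MSE) is
$$\mathrm{MSE}_j(\mathbf v)=\mathbb E\|\mathbf e_j-\mathbf H^H\mathbf v\|^2+\sigma^2\mathbb E\|\mathbf v\|^2.\tag{2}$$
We call $1/\mathrm{MSE}_j-1$ the SINR. Its supremum equals that of the use-and-then-forget SINR [6].

For general schemes, consider a frame of $J$ coherence blocks with $T$ symbols each. The blocks have independent copies of $\mathbf z$, collected in $Z$. Let $X$ collect all transmitted symbols, which are independent, and let $X_{\mathcal S}$ collect those of the users in $\mathcal S$.

**Definition 1.** A *feedforward scheme with $B$ bits per block* gives the CU a tuple $W=(W_{\rm c},W_1,\dots,W_K)$ that takes at most $2^{JB}$ values. The control message $W_{\rm c}$ is any function of $Z$. The message $W_k$ is any function of $W_{\rm c}$ and of the CSI and samples of cluster $k$ over the whole frame.

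The control message covers any prior exchange of CSI, including quantized versions of the globally computed fusion coefficients of [1]. We measure a scheme by the multiple-access rate constraints
$$R(\mathcal S)=\frac1{JT}I(X_{\mathcal S};W\mid X_{\mathcal S^c})$$
and by $D_j$, the frame average of $\mathbb E|x_j-\mathbb E[x_j|W]|^2$.

## III. Decentralized Receiver and Deterministic Recursion

Choose $r\ge\max_j\|\mathbf R_j\|$ and $\bar c\ge N/M$. Set $\Lambda=r(1+\sqrt{\bar c})^2$ and $\vartheta=\Lambda/(\Lambda+\sigma^2)$.

### A. The Receiver

Let $\mathcal E_k=\mathbb E[\,\cdot\,|\mathcal F_k]$. Then $\mathcal P=\sum_k\mathbf P_k\mathcal E_k$ is the orthogonal projection onto local receivers. Starting from $\mathbf V^{(0)}=\mathbf 0$, define the gradient iteration
$$\mathbf V^{(L+1)}=\mathbf V^{(L)}+\frac{\mathbf G^{(L)}}{\Lambda+\sigma^2},\qquad \mathbf G^{(L)}=\mathcal P\big[\mathbf H-(\mathbf H\mathbf H^H+\sigma^2\mathbf I)\mathbf V^{(L)}\big].\tag{3}$$
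User $j$ is assigned the column $\mathbf v_j^{(L)}$. The iteration acts on functions and uses only the channel statistics. It gives each cluster a polynomial in its own CSI, so it requires no communication.

### B. The Recursion

A *path* of depth $m$ is a sequence of users $\omega=(j_0,\dots,j_m)$, with repetitions allowed. Its last user is $\ell(\omega)$, and $\omega i$ is its extension by user $i$. Attach to it the spaces
$$\mathcal U_\omega=(\mathbb C^d)^{\otimes2m},\qquad\mathcal A_\omega=\mathbb C^N\otimes\mathbb C^d\otimes\mathcal U_\omega .$$
Define orthogonal projections on these spaces by $\mathbf F_{(j),k}=1$ and
$$\mathbf F_{\omega i,k}=\mathbf E_{ik}\otimes\mathbf E_{\ell(\omega)k}^T\otimes\mathbf F_{\omega,k},\qquad\boldsymbol\Pi_\omega=\sum_k\mathbf P_k\otimes\mathbf E_{\ell(\omega)k}^T\otimes\mathbf F_{\omega,k}.$$
Let $\mathbf a_i\in\mathbb C^N\otimes\mathbb C^d$ have the same entries as $\mathbf A_i$. The recursion is
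$$\boldsymbol\Theta_\omega=\Big[\boldsymbol\Pi_\omega\Big(\sigma^2\mathbf I+\sum_{i=1}^M(\mathbf A_i\otimes\mathbf I)(\mathbf I+\boldsymbol\Delta_{\omega i})^{-1}(\mathbf A_i\otimes\mathbf I)^H\Big)\boldsymbol\Pi_\omega\Big]^\dagger,\tag{4}$$
$$\boldsymbol\Delta_\omega=(\mathbf a_{\ell(\omega)}\otimes\mathbf I)^H\boldsymbol\Theta_\omega(\mathbf a_{\ell(\omega)}\otimes\mathbf I).\tag{5}$$
Start from $\boldsymbol\Delta_\omega=\mathbf 0$ at depth $L$, and denote the resulting scalar $\boldsymbol\Delta_{(j)}$ by $\gamma_j^{(L)}$.

**Proposition 1.** *The sequence $\gamma_j^{(L)}$ increases to a limit $\gamma_j\le\Lambda/\sigma^2$. With $\mu_j=1/(1+\gamma_j)$,*
$$0\le(1+\gamma_j^{(L)})^{-1}-\mu_j\le\vartheta^{2L}.$$

*Proof:* See Appendix B. ∎

**Remark 1.** For one cluster with perfect CSI, (4) and (5) reduce to the classical equations [12]
$$\boldsymbol\Theta=\Big(\sigma^2\mathbf I+\frac1M\sum_i\frac{\mathbf R_i}{1+\delta_i}\Big)^{-1},\qquad\delta_i=\frac1M\operatorname{Tr}\mathbf R_i\boldsymbol\Theta .$$
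In general, the extra tensor factors record what each cluster knows about the users on the path.

## IV. Asymptotic SINR and Rate Analysis

We let $M\to\infty$ under two assumptions.

**Assumption A.1.** The numbers $K$, $\sigma^2>0$ and $\bar c$ do not depend on $M$.

**Assumption A.2.** The bound $r$ does not depend on $M$.

**Theorem 1.** *Under A.1 and A.2,*
$$\max_j\Big|\inf_{\mathbf v\text{ local}}\mathrm{MSE}_j(\mathbf v)-\frac1{1+\gamma_j}\Big|\to0.$$
*For each fixed $L$, $\mathrm{MSE}_j(\mathbf v_j^{(L)})\le\mu_j+\vartheta^{2L}+O(M^{-1})$ uniformly in $j$.*

*Proof:* See Appendix C. ∎

The main result is that the same numbers limit every feedforward scheme.

**Theorem 2.** *Assume A.1, A.2, $TM=o(B)$ and $B=o(M^2)$. Uniformly over $J$, over feedforward schemes, and over $\mathcal S\subset[M]$,*
$$R(\mathcal S)\le\sum_{j\in\mathcal S}\log(1+\gamma_j)+o(M),\qquad\sum_{j\in\mathcal S}D_j\ge\sum_{j\in\mathcal S}\mu_j-o(M).\tag{6}$$
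*Conversely, scalar quantization of the local outputs of (3), with $L\to\infty$ slowly, achieves*
$$D_j\le\mu_j+o(1),\qquad\frac1{JT}I(X_j;W)\ge\log(1+\gamma_j)-o(1)$$
*uniformly in $j$.*

*Proof:* See Appendix D. ∎

**Remark 2.** Nonlinear processing, joint decoding, and forwarding of quantized raw samples therefore add only $o(1)$ to the average rate per user. The order $M^2$ cannot be increased, since $O(M^2)$ bits convey all local CSI to any fixed relative precision.

Let $\gamma_{jk}$ be the value of $\gamma_j$ when only cluster $k$ is used. It is the deterministic equivalent of that cluster's LMMSE SINR.

**Corollary 1.** *If $\|\mathbf E_{jk}\mathbf E_{jl}\|_F^2=o(M)$ for all $k\ne l$, then $\gamma_j=\sum_k\gamma_{jk}+o(1)$. Local LMMSE with fusion coefficients $(1+\gamma_{jk})/(1+\sum_l\gamma_{jl})$ attains this value.*

*Proof:* See Appendix E. ∎

**Remark 3.** The condition involves only user $j$. It holds if $\|\mathbf R_j^{-1}\|$ is bounded and the off-diagonal blocks of $\mathbf R_j$ have squared Frobenius norm $o(M)$. Gains over LMMSE thus require correlation across a positive fraction of the antenna dimensions, as can occur with interleaved or closely stacked subarrays.

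For $K=2$, the tensor factors can be replaced by one scalar $q\in[0,1]$. Assume that $\mathbf E_{i1}$ and $\mathbf E_{i2}$ have equal rank. Adding independent dummy observations arranges this without changing the estimation problem. The singular value decomposition gives orthonormal bases $(\mathbf w_{iks})_s$ of their ranges with $\mathbf w_{i1s}^H\mathbf w_{i2t}=\rho_{is}\mathbb I_{\{s=t\}}$ and $\rho_{is}\in[0,1]$. Let $\mathbf R_i(q)$ be $\mathbf R_i$ with its off-diagonal blocks multiplied by $q$, and put
$$\boldsymbol\Upsilon_{is}(q)=\big[(\mathbf P_1+q\mathbf P_2)\mathbf A_i\mathbf w_{i1s},\ (q\mathbf P_1+\mathbf P_2)\mathbf A_i\mathbf w_{i2s}\big],\qquad\mathbf Q(q)=\begin{bmatrix}1&q\\q&1\end{bmatrix}.$$

**Corollary 2.** *For $K=2$, start from the $2\times2$ matrices $\boldsymbol\delta_i(q)=\mathbf 0$ and apply the following updates $L$ times:*
$$\begin{aligned}\boldsymbol\Xi_i(q)&=\boldsymbol\delta_i(q)\big(\mathbf I+\mathbf Q(q)\boldsymbol\delta_i(q)\big)^{-1},\\ \boldsymbol\Theta(q)&=\Big(\sigma^2\mathbf I+\sum_i\frac{\mathbf R_i(q)}M-\sum_{i,s}\boldsymbol\Upsilon_{is}(q)\boldsymbol\Xi_i(q\rho_{is})\boldsymbol\Upsilon_{is}(q)^H\Big)^{-1},\\ \boldsymbol\delta_i(q)&=\sum_s\boldsymbol\Upsilon_{is}(0)^H\boldsymbol\Theta(q\rho_{is})\boldsymbol\Upsilon_{is}(0).\end{aligned}\tag{7}$$
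*Then $\gamma_j^{(L)}=\mathbf 1^T\boldsymbol\delta_j(1)\mathbf 1$.*

*Proof:* See Appendix F. ∎

### A. Special Case Study: Separable Correlation

Let each cluster have $n=cM$ antennas, with $c$ fixed. Let $\mathbf R_j=\mathbf C\otimes\mathbf I_n$, where $\mathbf C$ is positive definite with unit diagonal, and let $\tilde\sigma_k=\tilde\sigma$. Define
$$\kappa=\frac1{1+\tilde\sigma^2},\qquad\beta=\kappa^2c,\qquad\sigma_1^2=\sigma^2+c\kappa(1-\kappa),\qquad\widehat{\mathbf H}_k=\mathcal E_k\mathbf H_k.$$
Let $\boldsymbol\Psi_m$ be the $K\times K$ matrix with unit diagonal and off-diagonal entries $\kappa^{2m-1}|C_{kl}|^{2m}$. Define shifted Chebyshev polynomials by $p_{-1}=0$, $p_0=1$ and
$$\sqrt c\,p_{m+1}(t)=(t-1-c)p_m(t)-\sqrt c\,p_{m-1}(t).$$

*1) Optimal SINR and Receiver:* Only $K\times K$ matrices are needed.

**Corollary 3.** *With $\mathbf S_L=\boldsymbol\Psi_L$,*
$$\gamma_j^{(L)}=\kappa c\,\mathbf 1^T(\sigma^2\mathbf I+\mathbf S_1)^{-1}\mathbf 1,\qquad\mathbf S_m=\big[\boldsymbol\Psi_m^{-1}+\beta(\sigma_1^2\mathbf I+\mathbf S_{m+1})^{-1}\big]^{-1}.\tag{8}$$
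*This SINR is attained, up to $O(M^{-1})$, when cluster $k$ uses the receiver matrix*
$$\frac1{\sqrt{\kappa c}}\sum_{m<L}[\boldsymbol\alpha_m]_k\,p_m(\widehat{\mathbf H}_k\widehat{\mathbf H}_k^H/\kappa)\,\widehat{\mathbf H}_k,\tag{9}$$
*where*
$$\boldsymbol\alpha_0=\frac{\sqrt{\kappa c}\,(\sigma^2\mathbf I+\mathbf S_1)^{-1}\mathbf 1}{1+\gamma_j^{(L)}},\qquad\boldsymbol\alpha_m=-\sqrt\beta\,(\sigma_1^2\mathbf I+\mathbf S_{m+1})^{-1}\mathbf S_m\boldsymbol\alpha_{m-1}.$$
*For perfect CSI and $c<1$,*
$$\lim_{\sigma\to0}\gamma_j=\sum_{m\ge1}c^m\,\mathbf 1^T\boldsymbol\Psi_m^{-1}\mathbf 1.\tag{10}$$

*Proof:* See Appendix G. ∎

*2) Number of Clusters:* Let $C_{kl}=\rho\in(0,1)$ for $k\ne l$, and write $\gamma(K)$ for $\gamma_j$. We add clusters while $c,\kappa,\rho,\sigma$ stay fixed, so the limit in $K$ is taken after the limit in $M$.

**Theorem 3.** *As $K\to\infty$,*
$$\gamma(K)\asymp\begin{cases}1,&c<\rho^2,\\K^\eta,&\rho^2<c<\kappa^{-2},\\K,&c>\kappa^{-2},\end{cases}\qquad\eta=\frac{\log(c/\rho^2)}{\log(\kappa^{-2}\rho^{-2})}.\tag{11}$$
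*If $\kappa\min(c,1)<1$, then for every $K$ and $\sigma$, local LMMSE with any common positive regularization parameter and any constant fusion coefficients has limiting SINR at most*
$$\frac{c}{\rho^2\,(1-\kappa\min(c,1))^2}.\tag{12}$$

*Proof:* See Appendix H. ∎

**Remark 4.** With perfect CSI, the $m$-th polynomial component of the residual interference has correlation $\rho^{2m}$ between clusters. The optimal receiver suppresses the low-order components, which add coherently at the CU. In exchange it accepts larger high-order components, which average out.

*3) User-Dependent Correlation:* Tuning the regularization separately at each cluster does not repair LMMSE in general. The next example separates user groups by their statistics, as in [19].

**Proposition 2.** *Let $K=2$, $1/2<c<1$ and $M$ be even, and assume perfect CSI. Let*
$$\mathbf R_j=\begin{bmatrix}1&s_j\rho\\s_j\rho&1\end{bmatrix}\otimes\mathbf I_n,\qquad s_j=(-1)^j.$$
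*Local LMMSE with any deterministic positive definite regularization matrices and any deterministic fusion coefficients has SINR at most $2c/(1-c)+o(1)$. In contrast, $\liminf_M\gamma_j$ is arbitrarily large for suitable $\sigma>0$ and $\rho<1$.*

*Proof:* See Appendix I. ∎

## V. Numerical Results

We evaluate the large-system formulas; no simulation is involved. Take equally correlated clusters with perfect CSI, $c=0.8$, $\rho^2=0.5$ and $\sigma\to0$. By (10),
$$\gamma(K)=\sum_{m\ge1}\frac{0.8^mK}{1+(K-1)2^{-m}}.$$
Substituting the LMMSE coefficients of Appendix H into (20) gives $24K/(K+5)$ for local LMMSE with the best constant fusion.

| $K$ | 1 | 2 | 8 | 32 | 128 |
|---|---|---|---|---|---|
| Optimal SINR | 4.0 | 7.0 | 20.0 | 53.9 | 141.2 |
| Local LMMSE | 4.0 | 6.9 | 14.8 | 20.8 | 23.1 |

The optimal SINR grows with exponent $\log_2 1.6\approx0.68$, whereas that of LMMSE never exceeds 24.

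## VI. Conclusion

We determined the optimal SINR and the Gaussian-input sum rate of feedforward DBP with general spatial correlation and imperfect CSI. Local polynomial receivers followed by summation attain both. Local LMMSE suffices for weakly correlated clusters and can be arbitrarily far from optimal otherwise.

Theorem 2 assumes Gaussian inputs, clusters that do not exploit the codebooks, and coherence blocks of $o(M)$ symbols. Theorem 1 does not restrict the coherence length. Pilot contamination and data-dependent feedback are not treated. Evaluating (4) directly costs $M^{O(L)}$ operations, and an efficient evaluation for $K\ge3$ with unstructured correlation remains open.

## Appendix A: Useful Results

Constants $C$ do not depend on $M$, $j$ or $L$. Constants $C_L$ may also depend on $L$.

### A. A Deterministic Tree Model

Fix $j$. Let $\mathcal U=\bigoplus\mathcal U_\omega$ and $\mathcal A=\bigoplus\mathcal A_\omega$ be Hilbert direct sums over the paths starting at $j$, and let $\Omega=1\in\mathcal U_{(j)}$. Define $\mathsf H:\mathcal U\to\mathcal A$ by
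$$(\mathsf Hu)_\omega=(\mathbf a_{\ell(\omega)}\otimes\mathbf I)u_\omega+\sum_i(\mathbf A_i\otimes\mathbf I)u_{\omega i}.\tag{13}$$
The two terms have operator norms at most $\max_i\|\mathbf A_i\|_F\le\sqrt{r\bar c}$ and $\|\sum_i\mathbf A_i\mathbf A_i^H\|^{1/2}\le\sqrt r$. Hence $\|\mathsf H\|^2\le\Lambda$.

Regard $\mathcal A_\omega$ as the child of $\mathcal U_\omega$, and $\mathcal U_{\omega i}$ as a child of $\mathcal A_\omega$. Each of $\mathsf H$ and $\mathsf H^H$ is then the sum of two steps. The *outward* step creates a factor $\mathbb C^d$, and the *inward* step removes the newest such factor.

Let $\mathsf P_k$ act as $\mathbf P_k$ on $\mathbb C^N$. Let $\mathsf E_k$ act as $\mathbf F_{\omega,k}$ on $\mathcal U_\omega$ and as $\mathbf I\otimes\mathbf E_{\ell(\omega)k}^T\otimes\mathbf F_{\omega,k}$ on $\mathcal A_\omega$. Then $\mathsf P=\sum_k\mathsf P_k\mathsf E_k=\bigoplus\boldsymbol\Pi_\omega$.

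**Lemma 1.** *Let $w$ be a fixed product of the operators $\mathbf H,\mathbf H^H,\mathbf P_k,\mathcal E_k$ that maps $\mathbb C^M$-valued functions of $\mathbf z$ to $\mathbb C^M$-valued functions. Let $\mathsf w$ be the same product of tree operators. Then, uniformly in $j$,*
$$\mathbb E[\mathbf e_j^H(w\mathbf e_j)]=\langle\Omega,\mathsf w\Omega\rangle+O(M^{-1}).$$

Since $\mathcal E_k$ is self-adjoint, the lemma also applies to the inner product of two products acting on $\mathbf e_j$.

*Proof:* The factors $\mathbf H$ and $\mathbf H^H$ alternate. Number them $1,\dots,2p$ in order of application. For $a<b$, let $\mathcal E_{k_1},\dots,\mathcal E_{k_t}$ be the conditional expectations applied between factors $a$ and $b$, in that order, and put $\boldsymbol\Gamma_i^{ab}=\mathbf E_{ik_1}\cdots\mathbf E_{ik_t}$.

With $\mathbf z'$ an independent copy of $\mathbf z$,
$$\mathcal E_kf(\mathbf z)=\mathbb E_{\mathbf z'}f\big((\mathbf E_{ik}\mathbf z_i+(\mathbf I-\mathbf E_{ik})\mathbf z_i')_i\big).\tag{14}$$
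Repeated use of (14) turns the left side of the lemma into
$$\mathbb E\big[\mathbf e_j^H\mathbf H(\mathbf z^{2p})^H\mathbf D_p\mathbf H(\mathbf z^{2p-1})\cdots\mathbf H(\mathbf z^2)^H\mathbf D_1\mathbf H(\mathbf z^1)\mathbf e_j\big].$$
Each $\mathbf D_t$ is a product of the $\mathbf P_k$. The vectors $\mathbf z_i^a$ are jointly circular Gaussian and independent across users, and $\mathbb E[\mathbf z_i^a(\mathbf z_i^b)^H]=\boldsymbol\Gamma_i^{ab}$.

Wick's formula gives a sum over pairings $\pi$ of odd with even positions. Each pair forces equal user indices and contributes an $N\times N$ covariance matrix of norm at most $r/M$. The antenna indices form $f_1$ traces. The user indices form $f_2$ classes, one of which is fixed to $j$. The contribution of $\pi$ is therefore at most $(r/M)^pN^{f_1}M^{f_2-1}$ in modulus.

The number $f_1+f_2$ counts the cycles of $(1\,2\cdots2p)\pi$. It equals $p+1$ for noncrossing $\pi$ and is smaller otherwise [14, Ch. 1]. Thus crossing pairings contribute $O(M^{-1})$.

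On the tree, expand each factor into its two steps. Sequences of steps that return to the root correspond to noncrossing pairings: each step that creates a factor is paired with the step that removes it. Between these steps, only the $\mathsf E_k$ act on that factor. Evaluate the pairs $(a,b)$ from the innermost outward, and write $\mathbf h_i^a=\mathbf A_i\mathbf z_i^a$.

- If $\mathsf H^H$ creates the factor, the enclosed steps give a scalar $s_i$ for each new user $i$. The pair gives $\sum_is_i\mathbf A_i(\boldsymbol\Gamma_i^{ab})^H\mathbf A_i^H=\sum_is_i\mathbb E[\mathbf h_i^b(\mathbf h_i^a)^H]$.
- If $\mathsf H$ creates the factor at user $i$, the enclosed steps give an $N\times N$ matrix $\mathbf X$. The pair gives $\operatorname{Tr}(\mathbf A_i^H\mathbf X\mathbf A_i\boldsymbol\Gamma_i^{ab})=\mathbb E[(\mathbf h_i^b)^H\mathbf X\mathbf h_i^a]$.

These are the Wick contractions, so the noncrossing terms agree exactly. ∎

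### B. Conditioning on a Short Message

Call a matrix function $\mathbf F(\mathbf z)$ with $O(M)$ rows and columns *regular* if there is $\widetilde{\mathbf F}$ such that, for all $\mathbf z,\mathbf z'$ and all $q\ge1$,
$$\|\widetilde{\mathbf F}\|\le C,\qquad\|\widetilde{\mathbf F}(\mathbf z)-\widetilde{\mathbf F}(\mathbf z')\|_F\le\frac{C\|\mathbf z-\mathbf z'\|}{\sqrt M},\qquad\mathbb E\|\mathbf F-\widetilde{\mathbf F}\|^q=O(M^{-q}).$$
In this subsection, constants may depend on $\mathbf F$.

**Lemma 2.** *The matrix $\mathbf H$ and all bounded deterministic matrices are regular. Sums, products, adjoints and $\mathcal E_k$ preserve regularity. If $\mathbf F$ is regular, $\mathcal F$ is trivial or one of the $\mathcal F_k$, and $U$ is any random variable, then*
$$\mathbb E\big\|\mathbb E[\mathbf F|\mathcal F,U]-\mathbb E[\mathbf F|\mathcal F]\big\|_F^2\le C\Big(1+\frac{I(\mathbf z;U|\mathcal F)}M\Big).$$

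*Proof:* The map $\mathbf z\mapsto\mathbf H$ is $\sqrt{r/M}$-Lipschitz in Frobenius norm. For unit vectors $\mathbf u,\mathbf v$, the variable $\mathbf u^H\mathbf H\mathbf v$ is Gaussian with variance at most $r/M$. A union bound over $1/4$-nets gives
$$\mathbb P(\|\mathbf H\|>t)\le9^{2(N+M)}e^{-Mt^2/(4r)}.\tag{15}$$
Clip the singular values of $\mathbf H$ at a large constant. Clipping is a Euclidean projection onto a convex set and hence a contraction, so $\mathbf H$ is regular. Closure under sums and adjoints is immediate. Closure under products follows from Hölder's inequality, and closure under $\mathcal E_k$ follows from (14) and Jensen's inequality.

In the last claim, replacing $\mathbf F$ by $\widetilde{\mathbf F}$ costs $O(1)$. Given $\mathcal F$, the law $\nu$ of $\mathbf z$ is standard Gaussian on an affine subspace. Talagrand's inequality [17] bounds the quadratic Wasserstein distance by $W_2^2(\nu',\nu)\le2D(\nu'\|\nu)$ for every law $\nu'$. Take $\nu'$ to be the law of $\mathbf z$ given $(\mathcal F,U)$. The squared Frobenius distance between the two means of $\widetilde{\mathbf F}$ is then at most $CD(\nu'\|\nu)/M$. This divergence has mean $I(\mathbf z;U|\mathcal F)$. ∎

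## Appendix B: Proof of Proposition 1

For $\mathsf v$ in the range of $\mathsf P$, define the tree analogue of (2),
$$\mathcal Q(\mathsf v)=\|\mathsf H^H\mathsf v-\Omega\|^2+\sigma^2\|\mathsf v\|^2.$$
First restrict $\mathsf v$ to depths below $L$. Suppose that the parent of $\mathcal U_\omega$ contributes $u$ to the component of $\mathsf H^H\mathsf v-\Omega$ in $\mathcal U_\omega$. We claim that the least cost carried by $\omega$ and its descendants is $u^H(\mathbf I+\boldsymbol\Delta_\omega)^{-1}u$.

At depth $L$ this cost is $\|u\|^2$. At smaller depths, by induction, it is the minimum over $v$ in the range of $\boldsymbol\Pi_\omega$ of
$$\|u+(\mathbf a_{\ell(\omega)}\otimes\mathbf I)^Hv\|^2+v^H\boldsymbol\Theta_\omega^\dagger v .$$
The matrix inversion lemma gives the claim. Taking $u=-1$ at the root shows that the restricted minimum is $1/(1+\gamma_j^{(L)})$, which therefore decreases in $L$.

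On the range of $\mathsf P$, put $\mathsf S=\mathsf P\mathsf H\mathsf H^H\mathsf P+\sigma^2$, $\mathsf b=\mathsf P\mathsf H\Omega$ and $\mathsf v^*=\mathsf S^{-1}\mathsf b$. Then $\mathcal Q(\mathsf v)=\mu+\langle\mathsf v-\mathsf v^*,\mathsf S(\mathsf v-\mathsf v^*)\rangle$, where
$$\mu=1-\langle\mathsf v^*,\mathsf S\mathsf v^*\rangle=\langle\Omega,(1+\sigma^{-2}\mathsf H^H\mathsf P\mathsf H)^{-1}\Omega\rangle\ge\frac{\sigma^2}{\sigma^2+\Lambda}.$$
The tree version $\mathsf v^{(L)}$ of (3) satisfies $\mathsf v^*-\mathsf v^{(L)}=\mathsf R^L\mathsf v^*$, where $\mathsf R=1-\mathsf S/(\Lambda+\sigma^2)$ and $0\le\mathsf R\le\vartheta$. Hence
$$0\le\mathcal Q(\mathsf v^{(L)})-\mu\le\vartheta^{2L},\quad|1-\langle\mathsf b,\mathsf v^{(L)}\rangle-\mu|\le\vartheta^L,\quad\|\mathsf b-\mathsf S\mathsf v^{(L)}\|^2\le\Lambda\vartheta^{2L}.$$
Since $\mathsf v^{(L)}$ is supported on depths below $L$, the proposition follows with $\mu_j=\mu$. ∎

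## Appendix C: Proof of Theorem 1

Lemma 1 transfers the last three estimates to the random model:
$$\begin{aligned}|\mathrm{MSE}_j(\mathbf v_j^{(L)})-\mu_j|&\le\vartheta^{2L}+C_L/M,\\|1-\mathbb E\mathbf h_j^H\mathbf v_j^{(L)}-\mu_j|&\le\vartheta^L+C_L/M,\\\mathbb E\|\mathbf G^{(L)}\mathbf e_j\|^2&\le\Lambda\vartheta^{2L}+C_L/M.\end{aligned}\tag{16}$$
The first line is the direct part. For any local $\mathbf u$, expanding (2) as in [5, Lemma 1] gives
$$\begin{aligned}\mathrm{MSE}_j(\mathbf v_j^{(L)}+\mathbf u)&\ge\mathrm{MSE}_j(\mathbf v_j^{(L)})-2\operatorname{Re}\mathbb E[\mathbf u^H\mathbf G^{(L)}\mathbf e_j]+\sigma^2\mathbb E\|\mathbf u\|^2\\&\ge\mathrm{MSE}_j(\mathbf v_j^{(L)})-\sigma^{-2}\mathbb E\|\mathbf G^{(L)}\mathbf e_j\|^2.\end{aligned}$$
Let $M\to\infty$ and then $L\to\infty$. ∎

## Appendix D: Proof of Theorem 2

### A. Direct Part

Fix $L$ and write $\mathbf V=\mathbf V^{(L)}$. Given $\mathbf z$, the local output $\mathbf v_j^H\mathbf P_k\mathbf y$ is Gaussian with variance at most $\|\mathbf V\|^2(\|\mathbf H\|^2+\sigma^2)$. By regularity, its fourth moment is at most $C_L$. A uniform quantizer with $\lfloor B/(KTM)\rfloor\to\infty$ bits and a slowly growing range therefore has vanishing mean-square error.

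By (16), letting $L$ grow slowly gives $D_j\le\mu_j+o(1)$. The Gaussian maximum-entropy bound gives $I(X_j;W)\ge-JT\log D_j$.

### B. A Test Vector

Fix $s_0$, on which constants may now depend, and let $s\in[0,s_0]$. For each symbol, give the CU the extra observation $\mathbf y_0=\sqrt s\,\mathbf x+\mathbf w$, with independent $\mathbf w\sim\mathcal{CN}(0,\mathbf I)$. Collect these observations in $Y_0$. We will show that, uniformly in $s$,
$$m(s):=\frac1{JT}\mathbb E\|X-\mathbb E[X|W,Y_0]\|^2\ge\sum_j\lambda_j-o(M),\qquad\lambda_j=\frac1{1+\gamma_j+s}.\tag{17}$$

Consider one symbol in block $b$, and fix $L$. Put $\epsilon=\vartheta^L+C_LM^{-1/2}$, $\mathbf D=\operatorname{diag}(1+\gamma_j)$, $\hat{\mathbf x}=\mathbb E[\mathbf x|W,Y_0]$, and
$$\boldsymbol\xi=\mathbf D(\mathbf x-\mathbf V^H\mathbf y)-\sqrt s\,\mathbf w,\qquad\boldsymbol\varphi=\operatorname{diag}(\lambda_j)\hat{\mathbf x}.$$
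By (16), $\mathbb E[x_j\bar\xi_j]=1+O(\epsilon)$ and $\mathbb E|\xi_j|^2=\lambda_j^{-1}+O(\epsilon)$. Expanding $|x_j-\hat x_j-\lambda_j\xi_j|^2\ge0$ and summing over $j$ yields
$$\mathbb E\|\mathbf x-\hat{\mathbf x}\|^2\ge\sum_j\lambda_j-CM\epsilon-2|\mathbb E\boldsymbol\xi^H\boldsymbol\varphi|.\tag{18}$$

Define $\boldsymbol\Sigma_k=\mathbb E[\mathbf y_k\boldsymbol\xi^H|Z]$ for $k=0,\dots,K$. For $k\ge1$, this is the $k$-th row block of $[\mathbf H-(\mathbf H\mathbf H^H+\sigma^2\mathbf I)\mathbf V]\mathbf D$. Thus $\mathcal E_k\boldsymbol\Sigma_k$ is a row block of $\mathbf G^{(L)}\mathbf D$. For $k=0$,
$$\boldsymbol\Sigma_0=\sqrt s\,[(\mathbf I-\mathbf H^H\mathbf V)\mathbf D-\mathbf I].$$
Multiplying $\mathbf z_i$ by a phase multiplies column $i$ of $\mathbf H$ by that phase and leaves the other columns unchanged. By induction in (3), the same holds for $\mathbf V$. Hence $\mathbb E\mathbf H^H\mathbf V$ is diagonal.

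With $\mathcal F_0$ trivial, (16) now gives
$$\mathbb E\|\mathbb E[\boldsymbol\Sigma_k|\mathcal F_k]\|_F^2\le CM\epsilon^2,\qquad k=0,\dots,K.\tag{19}$$
Each $\boldsymbol\Sigma_k$ is regular, with constants that depend on $L$.

### C. The Linear Response of an Arbitrary Scheme

For each symbol and each $k\ge1$, split $\mathbf n_k=\mathbf n_k'+\boldsymbol\nu_k$ into independent white Gaussian vectors of variance $\tau_k=\sigma^2/2$. Put $\mathbf y_k'=\mathbf H_k\mathbf x+\mathbf n_k'$. Also put $\boldsymbol\nu_0=\mathbf w$ and $\tau_0=1$.

Given $Z$, the symbols, noises and observations are jointly circular Gaussian, and $\boldsymbol\varphi$ is a function of the observations. Let $\mathbf g$ be $\boldsymbol\xi$ or one of the $\boldsymbol\nu_k$ of the current symbol. Its conditional mean given all observations is linear in $(\mathbf y_0,\dots,\mathbf y_K)$ of that symbol. Hence there are matrices $\bar{\boldsymbol\Phi}_k(Z)$, not depending on $\mathbf g$, with
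$$\mathbb E[\boldsymbol\varphi\mathbf g^H|Z]=\sum_{k=0}^K\bar{\boldsymbol\Phi}_k\mathbb E[\mathbf y_k\mathbf g^H|Z].$$
Taking $\mathbf g=\boldsymbol\nu_k$ shows that $\bar{\boldsymbol\Phi}_k=\mathbb E[\boldsymbol\varphi\boldsymbol\nu_k^H|Z]/\tau_k$.

Let $\boldsymbol\Phi_k$ be the average of $\boldsymbol\varphi\boldsymbol\nu_k^H/\tau_k$ over this one vector $\boldsymbol\nu_k$, with $Z$, $X$ and all other noises held fixed. Then $\bar{\boldsymbol\Phi}_k=\mathbb E[\boldsymbol\Phi_k|Z]$, and Bessel's inequality gives
$$\mathbb E\|\boldsymbol\Phi_k\|_F^2\le\mathbb E\|\boldsymbol\varphi\|^2/\tau_k\le CM.$$

Let $U_0$ consist of $W$, $X$ and all vectors $\mathbf w$ in the frame. For $k\ge1$, let $U_k$ consist of $U_0$ and all vectors $\mathbf y_k'$ and $\boldsymbol\nu_k$. Let $\mathcal F_k^*$ be the CSI of cluster $k$ over the frame, with $\mathcal F_0^*$ trivial.

The feedforward structure enters here. For $k\ge1$, varying $\boldsymbol\nu_k$ changes no message except $W_k$, and the new $W_k$ can be computed from $(\mathcal F_k^*,U_k)$ and the new value of $\boldsymbol\nu_k$. Varying $\boldsymbol\nu_0$ changes no message at all. Therefore $\boldsymbol\Phi_k$ is a function of $(\mathcal F_k^*,U_k)$. Taking $\mathbf g=\boldsymbol\xi$ gives
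$$\mathbb E\boldsymbol\xi^H\boldsymbol\varphi=\sum_k\mathbb E\operatorname{Tr}(\boldsymbol\Phi_k\boldsymbol\Sigma_k)=\sum_k\mathbb E\operatorname{Tr}\big(\boldsymbol\Phi_k\mathbb E[\boldsymbol\Sigma_k|\mathcal F_k^*,U_k]\big).$$

Let $I_{kb}$ be the mutual information between $U_k$ and the vector $\mathbf z$ of block $b$, given $\mathcal F_k^*$. Apply Lemma 2 with $U$ consisting of $U_k$ and the cluster's CSI in the other blocks; the latter is independent of block $b$. Together with (19) and the Cauchy–Schwarz inequality, this gives
$$|\mathbb E\boldsymbol\xi^H\boldsymbol\varphi|\le CM\epsilon+C_L\sum_k\sqrt{M+I_{kb}}.$$

The blocks are independent given $\mathcal F_k^*$. The symbols and noises are independent of $Z$, and each entry of $\mathbf H_k\mathbf x$ has variance at most $r$. Thus
$$\sum_bI_{kb}\le I(Z;U_k|\mathcal F_k^*)\le JB+JTN\log(1+2r/\sigma^2)\le CJB.$$
Averaging (18) over the frame and using Jensen's inequality gives
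$$m(s)\ge\sum_j\lambda_j-CM\vartheta^L-C_L\sqrt{M+B}.$$
Since $B=o(M^2)$ and $L$ is arbitrary, (17) follows.

### D. From MSE to Rates

The complex I-MMSE relation [18] states that $\frac{d}{ds}I(X;Y_0|W)=JT\,m(s)$. At $s=s_0$, the chain rule gives
$$I(X;W)=I(X;Y_0)-I(X;Y_0|W)+I(X;W|Y_0).$$
Since $W$ is a function of $Z$ and the received samples, the last term is at most
$$JT\,\mathbb E\log\det\Big(\mathbf I+\frac{\mathbf H^H\mathbf H}{\sigma^2(1+s_0)}\Big)\le\frac{JTrN}{\sigma^2(1+s_0)}.$$
Therefore, by (17),
$$\begin{aligned}\frac{I(X;W)}{JT}&\le\int_0^{s_0}\Big(\frac M{1+s}-m(s)\Big)ds+\frac{rN}{\sigma^2(1+s_0)}\\&\le\sum_j\log(1+\gamma_j)+o(M)+\frac{rN}{\sigma^2(1+s_0)}.\end{aligned}$$
Letting $s_0\to\infty$ after $M\to\infty$ proves the rate bound for $\mathcal S=[M]$. The MSE bound for $\mathcal S=[M]$ is (17) at $s=0$.

For general $\mathcal S$, append the messages of Part A to the scheme. This at most doubles $B$, and it neither lowers $R(\mathcal S)$ nor raises any $D_j$. The enlarged scheme satisfies
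$$\frac{I(X_{\mathcal S^c};W)}{JT}\ge\sum_{j\notin\mathcal S}\log(1+\gamma_j)-o(M),\qquad\sum_{j\notin\mathcal S}D_j\le\sum_{j\notin\mathcal S}\mu_j+o(M).$$
Subtracting these inequalities from the bounds for $[M]$ gives (6). ∎

## Appendix E: Proof of Corollary 1

Let $\mathsf v$ lie in the range of $\mathsf P$ and be a bounded linear combination of boundedly many fixed operator products applied to $\Omega$. Let $t_k$ be the root component of $\mathsf H^H\mathsf P_k\mathsf v$, and put
$$\iota_k=\|\mathsf H^H\mathsf P_k\mathsf v\|^2-|t_k|^2+\sigma^2\|\mathsf P_k\mathsf v\|^2.$$
Expand $\mathsf H^H\mathsf P_k\mathsf E_k\mathsf v$ into steps, and consider the last departure from the root in each term. Every non-root term has the form $(\mathsf T\otimes\boldsymbol\Gamma^T)\mathbf a_j$. Here $\mathsf T$ is bounded, and $\boldsymbol\Gamma$ is a product of projections that ends in $\mathbf E_{jk}$.

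Two such terms from clusters $k\ne l$ have inner product
$$\operatorname{Tr}(\boldsymbol\Gamma^H\mathbf A_j^H\mathsf T^H\mathsf T'\mathbf A_j\boldsymbol\Gamma')=O\big(\|\mathbf E_{jk}\mathbf E_{jl}\|_F/\sqrt M\big)=o(1).$$
Hence $\mathcal Q(\mathsf v)=|1-\sum_kt_k|^2+\sum_k\iota_k+o(1)$.

Optimality of $\gamma_{jk}$ for cluster $k$ alone gives $|t_k|^2\le\gamma_{jk}\iota_k$. Thus $\mathcal Q(\mathsf v^{(L)})\ge(1+\sum_k\gamma_{jk})^{-1}-o(1)$, which bounds $\gamma_j$ from above.

Conversely, the single-cluster iterates satisfy $t_k\to\gamma_{jk}/(1+\gamma_{jk})$ and $\iota_k\to\gamma_{jk}/(1+\gamma_{jk})^2$ as $L\to\infty$, uniformly in $M$. Fusing them with the stated coefficients attains the bound, and Lemma 1 transfers this to the random model. Local LMMSE is the exact single-cluster minimizer of (2). By Theorem 1 and orthogonality, the outputs of these iterates approach the LMMSE outputs in mean square. ∎

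## Appendix F: Proof of Corollary 2

Fix $\omega$ and write $\ell=\ell(\omega)$. Tensor products of the $\mathbf w_{iks}$ and their conjugates give orthonormal bases $(\mathbf f_{ka})_a$ of the ranges of $\mathbf F_{\omega,k}$ with $\mathbf f_{1a}^H\mathbf f_{2a'}=q_a\mathbb I_{\{a=a'\}}$. For $b=(s,a)$, put $\mathbf f'_{kb}=\bar{\mathbf w}_{\ell ks}\otimes\mathbf f_{ka}$ and $q_b=\rho_{\ell s}q_a$. Define
$$\mathbf Z_a=[\mathbf f_{1a},\mathbf f_{2a}],\qquad\mathbf Y_b\mathbf v=\sum_k\mathbf P_k\mathbf v\otimes\mathbf f'_{kb}.$$
The $\mathbf Y_b$ are isometries whose orthogonal ranges span the range of $\boldsymbol\Pi_\omega$. We show by backward induction that, at depth $m$ and after $L-m$ updates,
$$\boldsymbol\Theta_\omega=\sum_b\mathbf Y_b\boldsymbol\Theta(q_b)\mathbf Y_b^H,\qquad\boldsymbol\Delta_\omega=\sum_a\mathbf Z_a\boldsymbol\delta_\ell(q_a)\mathbf Z_a^H.$$
The second identity is trivial at depth $L$. At smaller depths it follows from the first, since $(\mathbf a_\ell\otimes\mathbf I)^H\mathbf Y_{(s,a)}=\mathbf Z_a\boldsymbol\Upsilon_{\ell s}(0)^H$.

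For the child $\omega i$, the corresponding matrices are $\mathbf Z_{tb}=[\mathbf w_{i1t}\otimes\mathbf f'_{1b},\mathbf w_{i2t}\otimes\mathbf f'_{2b}]$. They have mutually orthogonal ranges and Gram matrices $\mathbf Q(q_b\rho_{it})$. The induction hypothesis and the matrix inversion lemma give
$$(\mathbf I+\boldsymbol\Delta_{\omega i})^{-1}=\mathbf I-\sum_{t,b}\mathbf Z_{tb}\boldsymbol\Xi_i(q_b\rho_{it})\mathbf Z_{tb}^H.$$
Moreover,
$$\mathbf Y_{b'}^H(\mathbf A_i\otimes\mathbf I)\mathbf Z_{tb}=\boldsymbol\Upsilon_{it}(q_b)\mathbb I_{\{b=b'\}},\qquad\mathbf Y_{b'}^H(\mathbf R_i\otimes\mathbf I)\mathbf Y_b=\mathbf R_i(q_b)\mathbb I_{\{b=b'\}}.$$
Substitution into (4) gives the first identity. At the root, $\mathbf Z=[1,1]$ and $q=1$. ∎

## Appendix G: Proof of Corollary 3

Let $\mathbf g_k^H$ be row $k$ of $[\mathbf C^{1/2},\mathbf 0]\in\mathbb C^{K\times2K}$, and let $\mathbf u_k=\sqrt\kappa(\mathbf g_k+\tilde\sigma\mathbf e_{K+k})$. These are unit vectors, and $\mathbf E_{jk}=\mathbf u_k\mathbf u_k^H\otimes\mathbf I_n$.

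At each depth, the tree space is a tensor product of two parts. The first contains the factors $\mathbb C^K$ and $\mathbb C^{2K}$. The second contains the factors $\mathbb C^n$ and the direct sum over paths. On the second part, all projections act trivially, the outward step of $\mathsf H$ is $\sqrt c$ times an isometry, and the outward step of $\mathsf H^H$ is an isometry.

Starting from $\Omega$, these isometries generate one unit vector at each level. The vectors with these second parts form a subspace that is invariant under all tree operators and under truncation in depth. The minimizers of $\mathcal Q$ lie in this subspace, so we suppress the second part.

Let $\mathbf f_{km}=\bar{\mathbf u}_k\otimes\mathbf u_k\otimes\cdots\otimes\bar{\mathbf u}_k$, with $2m+1$ factors. The admissible vectors are $\mathsf v=\sum_{k,m}[\boldsymbol\alpha_m]_k\mathsf v_{km}$, where the vectors $\mathsf v_{km}=\mathbf e_k\otimes\mathbf f_{km}$ are orthonormal. By (13), $\mathsf H^H\mathsf v$ equals $\sqrt{\kappa c}\,\mathbf 1^T\boldsymbol\alpha_0$ at the root. At depth $m\ge1$ it equals
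$$\sum_k\Big([\boldsymbol\alpha_{m-1}+\sqrt\beta\boldsymbol\alpha_m]_k\mathbf g_k+\tilde\sigma\sqrt\beta[\boldsymbol\alpha_m]_k\mathbf e_{K+k}\Big)\otimes\mathbf f_{k,m-1}.$$
The vectors $\mathbf g_k\otimes\mathbf f_{k,m-1}$ are linearly independent and have Gram matrix $\boldsymbol\Psi_m$. Also, $\tilde\sigma^2\beta=c\kappa(1-\kappa)$. With $\mathbf d_m=\boldsymbol\alpha_{m-1}+\sqrt\beta\boldsymbol\alpha_m$, we obtain
$$\mathcal Q=|1-\sqrt{\kappa c}\,\mathbf 1^T\boldsymbol\alpha_0|^2+\sigma^2\|\boldsymbol\alpha_0\|^2+\sum_{m\ge1}\big(\mathbf d_m^H\boldsymbol\Psi_m\mathbf d_m+\sigma_1^2\|\boldsymbol\alpha_m\|^2\big).\tag{20}$$

Set $\boldsymbol\alpha_m=\mathbf 0$ for $m\ge L$, and minimize successively over $\boldsymbol\alpha_{L-1},\dots,\boldsymbol\alpha_0$. The terms with index at least $m$ have minimum $\boldsymbol\alpha_{m-1}^H\mathbf S_m\boldsymbol\alpha_{m-1}$. This gives (8) and the stated coefficients.

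On $\mathcal F_k$-measurable vectors, multiplication by $\widehat{\mathbf H}_k/\sqrt\kappa$ corresponds to $\mathsf X_k=\kappa^{-1/2}\mathsf E_k\mathsf P_k\mathsf H\mathsf E_k$. The computation above gives $\mathsf X_k\Omega=\sqrt c\,\mathsf v_{k0}$ and, with $\mathsf v_{k,-1}=0$,
$$\mathsf X_k\mathsf X_k^H\mathsf v_{km}=\sqrt c\,\mathsf v_{k,m-1}+(1+c)\mathsf v_{km}+\sqrt c\,\mathsf v_{k,m+1}.\tag{21}$$
Hence $\mathsf v_{km}=p_m(\mathsf X_k\mathsf X_k^H)\mathsf X_k\Omega/\sqrt c$, and Lemma 1 yields (9).

For $\kappa=1$ and $\sigma\to0$, (8) becomes $\mathbf S_m^{-1}=\boldsymbol\Psi_m^{-1}+c\mathbf S_{m+1}^{-1}$. Thus $\gamma_j^{(L)}$ tends to the $L$-th partial sum of (10). The two limits commute because $\gamma_j^{(L)}$ increases in both $L$ and $1/\sigma$. ∎

## Appendix H: Proof of Theorem 3

### A. The Optimal SINR

The minimizer of (20) is unique, so by symmetry $\boldsymbol\alpha_m=t_m\mathbf 1/K$. Put $q=\kappa^2\rho^2$. Then
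$$K^{-2}\mathbf 1^T\boldsymbol\Psi_m\mathbf 1=\frac{q^m}\kappa+\frac{1-q^m/\kappa}K.$$
The reciprocal of $\gamma(K)$ is the least ratio of the interference and noise terms in (20) to $\kappa c|t_0|^2$. The contribution of the last fraction above is at most a constant times the noise terms. Therefore
$$\frac1{\gamma(K)}\asymp\phi_K:=\min_{t_0=1}\Big\{\sum_{m\ge1}q^m|t_{m-1}+\sqrt\beta t_m|^2+\frac1K\sum_{m\ge0}|t_m|^2\Big\}.$$

Choosing $t_m=(-\sqrt\beta)^{-m}$ for $m<L$ and $t_m=0$ otherwise gives
$$\phi_K\le q^L\beta^{1-L}+\frac1K\sum_{m<L}\beta^{-m}.\tag{22}$$
In the other direction, every feasible sequence satisfies
$$1=\sum_{m=1}^L(-\sqrt\beta)^{m-1}(t_{m-1}+\sqrt\beta t_m)+(-\sqrt\beta)^Lt_L.$$
The Cauchy–Schwarz inequality then gives
$$\phi_K^{-1}\le\sum_{m=1}^L\beta^{m-1}q^{-m}+K\beta^L.\tag{23}$$

The three cases of (11) are as follows.

- If $\beta<q$, take $L=1$ in (22) and $L\to\infty$ in (23). Then $\phi_K\asymp1$.
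- If $q<\beta<1$, take $L=\lceil\log K/\log(1/q)\rceil$, so that $q^L\asymp1/K$. The two bounds give $\phi_K\asymp(q/\beta)^L\asymp K^{-\eta}$.
- If $\beta>1$, take $L\to\infty$ in (22). Together with $\phi_K\ge1/K$, this gives $\phi_K\asymp1/K$.

### B. Local LMMSE

Up to a scalar, the receiver of cluster $k$ is $(\widehat{\mathbf H}_k\widehat{\mathbf H}_k^H/\kappa+\lambda\mathbf I)^{-1}\widehat{\mathbf H}_k\mathbf e_j$ for some $\lambda>0$. Approximate $(t+\lambda)^{-1}$ uniformly by polynomials on a large bounded interval. The tail bound (15), which also holds for $\widehat{\mathbf H}_k$, controls the remainder. By Lemma 1, the limiting MSE is $\mathcal Q$ evaluated at a linear combination of the vectors $(\mathsf X_k\mathsf X_k^H+\lambda)^{-1}\mathsf X_k\Omega$.

By (21), this combination has $\boldsymbol\alpha_m=(-\theta)^m\boldsymbol\alpha_0$, where $\theta\in(0,1)$ solves
$$\sqrt c\,(\theta+\theta^{-1})=1+c+\lambda.$$
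Thus $\theta<\min(c^{1/2},c^{-1/2})$ and $\sqrt\beta\,\theta<\kappa\min(c,1)$. Let $t=\mathbf 1^T\boldsymbol\alpha_0$. Keep only the first term and the $m=1$ interference term of (20), and use $\boldsymbol\Psi_1\succeq\kappa\rho^2\mathbf 1\mathbf 1^T$. This gives
$$\mathcal Q\ge|1-\sqrt{\kappa c}\,t|^2+\kappa\rho^2(1-\kappa\min(c,1))^2|t|^2.$$
Minimizing over $t$ proves (12). ∎

## Appendix I: Proof of Proposition 2

Write $\mathbf H_2=\mathbf H_2'\operatorname{diag}(s_i)$, so that $(\mathbf H_1,\mathbf H_2')$ has independent, identically distributed columns. Let $\mathbf v_k\in\mathbb C^n$ be the weighted LMMSE receiver of cluster $k$. Put $\mathbf g_k=\mathbf H_k^H\mathbf v_k$, $t_k=[\mathbf g_k]_j$ and $\iota_k=\|\mathbf g_k\|^2-|t_k|^2$.

Both receivers are symmetric in the columns $i\ne j$ of $(\mathbf H_1,\mathbf H_2')$. Hence $\mathbb E\,\overline{[\mathbf g_1]_i}[\mathbf g_2]_i=s_i\chi$ for all $i\neq j$, with $2|\chi|\le\mathbb E(\iota_1+\iota_2)/(M-1)$. Since $|\sum_{i\ne j}s_i|=1$,
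$$\mathrm{MSE}_j\ge\mathbb E\Big[|1-t_1-t_2|^2+\frac{M-2}{M-1}(\iota_1+\iota_2)\Big].$$
Let $c_k$ be the $(j,j)$ entry of the projection onto the range of $\mathbf H_k^H$. It has a $\mathrm{Beta}(n,M-n)$ law, so $c_k\to c$ in probability. Since $\mathbf g_k$ lies in that range, $|t_k|^2\le\iota_kc_k/(1-c_k)$. Pointwise minimization gives
$$\mathrm{MSE}_j\ge\Big(1+\frac{2c}{1-c}\Big)^{-1}-o(1).$$

For the second claim, let $\mathbf N_k$ contain the $M/2$ columns of $\mathbf H_k$ with $s_i=s_j$. Use the local receivers
$$\mathbf v_k=(2\mathbf N_k\mathbf N_k^H+\sigma^2\mathbf I)^{-1}\mathbf H_k\mathbf e_j.$$
At $\rho=1$, the summed output is the LMMSE estimate from $\mathbf y_1+s_j\mathbf y_2$, in which the other group cancels. Its MSE is at most the zero-forcing value
$$\frac{\sigma^2}2\,\mathbb E\big[(\mathbf N_1^H\mathbf N_1)^{-1}\big]_{11}=\frac{\sigma^2}{2c-1}.$$

For $\rho<1$, write $\mathbf H_2'=\rho\mathbf H_1+\sqrt{1-\rho^2}\,\mathbf H''$, where $\mathbf H''$ is an independent copy of $\mathbf H_1$. By (15) and the resolvent identity, the MSE changes by at most $C(\sigma)\sqrt{1-\rho}$, uniformly in $M$. Choose $\sigma$ small and then $\rho$ close to 1, and apply Theorem 1. ∎
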